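\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\G}{\mathcal{G}}
\newcommand{\set}[2]{\{#1 \mid #2\}}

\title{Almost all finite inverse semigroups are semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost every inverse semigroup of order $n$ is a semilattice with no non-trivial automorphisms. The number of inverse semigroups of order $n$ is therefore asymptotically equal to the number of lattices of order $n+1$. More precisely, the proportion having exactly $k$ non-idempotents is $2^{-\Theta(k\sqrt n)}$, uniformly for $1\leq k<n$. The proof rests on two results about lattices: the numbers of lattices of orders $n+1$ and $n$ have ratio $2^{\Theta(\sqrt n)}$, and almost all finite lattices are rigid. As an application, we estimate how often a given $E$-disjunctive inverse semigroup occurs as a maximum $E$-disjunctive image.
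\end{abstract}

\maketitle

\part{To begin with}

\section{Introduction}

This paper is about what a finite inverse semigroup usually looks like. A semigroup $S$ is \textit{inverse} when each $s\in S$ has exactly one partner $s^{-1}\in S$ satisfying $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. The idempotents of such a semigroup commute, and so they form a semilattice $E(S)$. The two extreme cases are the groups, which have one idempotent, and the semilattices, in which every element is idempotent. Much of the structure theory explains how to assemble inverse semigroups from these two ingredients. We ask how much of each is present in a typical example.

Our starting point is the work of Elliott, Levine and Mitchell~\cite{ELM}. A congruence is \textit{idempotent-pure} if none of its classes contains both an idempotent and a non-idempotent, and an inverse semigroup is \textit{$E$-disjunctive} if equality is its only such congruence. Factoring out the largest idempotent-pure congruence gives the \textit{maximum $E$-disjunctive image}, which is trivial precisely for semilattices. These images serve in~\cite{ELM} as building blocks for all inverse semigroups. That paper also counts the $E$-disjunctive inverse semigroups of order at most $12$, proves that almost no monogenic inverse monoid is $E$-disjunctive, and bounds the order of an $E$-disjunctive inverse semigroup in terms of its number of non-idempotents. It does not determine how the building blocks, or the number of non-idempotents, are distributed among all inverse semigroups of a given order.

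Malandro~\cite{Malandro} enumerated the inverse semigroups of order at most $15$. Throughout that range the proportion of semilattices falls at every step, ending just under $21\%$; see Table~\ref{tab:numbers}. We prove that this proportion nevertheless tends to $1$. Counting up to isomorphism, write $i(n)$ for the number of inverse semigroups of order $n$, write $i(n,k)$ for the number of these with exactly $k$ non-idempotents, and write $\ell(n)$ for the number of lattices of order $n$. Our main result (Theorem~\ref{thm:main}) is that there are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
2^{-Ck\sqrt n}\leq \frac{i(n,k)}{i(n)}\leq 2^{-ck\sqrt n}\qquad (1\leq k<n).
\]
We also obtain the two-term asymptotic formula (Theorem~\ref{thm:classes})
\[
i(n)=\ell(n+1)+(1+o(1))\,n\,\ell(n),
\]
whose second term is $2^{-\Theta(\sqrt n)}$ times its first. The asymptotic enumeration of inverse semigroups is thus the same problem as that of lattices. We do not give an asymptotic formula for $\ell(n)$ itself, and we make no attempt to optimise $c$ and $C$.

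\begin{table}[ht]
\centering
\begin{tabular}{r||r|r|r}
$n$ & inverse semigroups & semilattices & proportion\\ \hline
3 & 5 & 2 & 0.400\\
6 & 208 & 53 & 0.255\\
9 & 26,422 & 5,994 & 0.227\\
12 & 9,324,047 & 2,018,305 & 0.216\\
15 & 7,035,514,642 & 1,471,613,387 & 0.209
\end{tabular}\medskip
\caption{Numbers of isomorphism types of order $n$, from~\cite{HR,Malandro}.}
\label{tab:numbers}
\end{table}

The model for results of this kind is Kleitman and Rothschild's description of a typical partial order~\cite{KR}. Kleitman, Rothschild and Spencer~\cite{KRS} argued that almost all semigroups are $3$-nilpotent; see~\cite{DFM} for a discussion. For lattices, Klotz and Lucht~\cite{KL} and Kleitman and Winston~\cite{KW80} showed that $\log\ell(n)$ lies between two constant multiples of $n^{3/2}$, in both cases by means of graphs without $4$-cycles. Estimates on that scale cannot decide our question. An inverse semigroup of order $n$ with one non-idempotent amounts to a semilattice of order $n-1$ with a marked element, so we need to control the single ratio $\ell(n+1)/\ell(n)$ for every large $n$. Automorphisms must also be dealt with. Pr\"omel's general rigidity theorem~\cite{Promel} does not apply, since it concerns classes whose number of labelled members has a logarithm of order $n^2$.

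There are three parts to the paper. The rest of this part collects some elementary facts, together with the two substantial results that we quote (Section~\ref{sec:basic}).

The second part is about lattices. We show that the information in a lattice is carried by certain independent sets of lower covers, which we call bases (Section~\ref{sec:bases}). From this we deduce that consecutive numbers of labelled lattices have ratio $2^{\Theta(\sqrt n)}$ (Theorem~\ref{thm:ratio}), that almost all lattices are rigid (Theorem~\ref{thm:rigid}), and that $\ell(n+1)/\ell(n)=2^{\Theta(\sqrt n)}$ (Corollary~\ref{cor:unlabelled}).

The third part returns to inverse semigroups. As in~\cite{Malandro}, we describe an inverse semigroup by its ordered groupoid. When there are few non-idempotents, they carry less information than the idempotents they replace (Proposition~\ref{prop:few}). When there are many, they can carry on the order of $n^{3/2}$ bits, just as the semilattice does. We handle this case by encoding the whole semigroup in a substantially smaller lattice (Proposition~\ref{prop:many}). Section~\ref{sec:consequences} gives consequences for inverse monoids, $E$-unitary inverse semigroups, and maximum $E$-disjunctive images.

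\section{Basic properties}
\label{sec:basic}

In this section we fix notation and record the facts used later. All semigroups and lattices are finite and non-empty, logarithms are to base $2$, automorphisms are written on the right, and $[n]=\{1,\ldots,n\}$. Implied constants are absolute unless we say otherwise. For background on inverse semigroups see~\cite{Howie,Lawson}.

We denote by $\lambda(n)$ the number of lattice orders on the set $[n]$, and by $\sigma(n)$ the number of semilattices of order $n$ up to isomorphism. Adjoining a new greatest element turns a semilattice into a lattice without changing its automorphism group, and
\[
\sigma(n)=i(n,0)=\ell(n+1).
\]
All three sequences $\lambda$, $\ell$ and $\sigma$ are non-decreasing, since a new least element can always be adjoined.

The set of lower covers of an element $x$ of a semilattice or lattice is denoted $\Cov(x)$. An element of a lattice is \textit{join-irreducible} if it has exactly one lower cover, and \textit{meet-irreducible} if it has exactly one upper cover. Deleting any set of join-irreducibles leaves a subset that contains $0$ and is closed under joins, and hence is a lattice in the induced order.

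\begin{lem}\label{lem:covers}
If $y$ and $z$ are distinct lower covers of an element $x$ of a semilattice, then every common upper bound of $y$ and $z$ lies above $x$. In particular, two distinct elements have at most one lower cover in common.
\end{lem}
\begin{proof}
If $u\geq y,z$, then $y\leq u\wedge x\leq x$, and $u\wedge x\neq y$ because $z\not\leq y$. So $u\wedge x=x$.
\end{proof}

\begin{lem}\label{lem:incidence}
Let $P$ and $Q$ be disjoint finite sets with an incidence relation between them, such that any two distinct members of $Q$ are incident with at most one common member of $P$. Put $p<q$ when $p\in P$ is incident with $q\in Q$, and adjoin new least and greatest elements. The result is a lattice.
\end{lem}
\begin{proof}
Two incomparable elements have at most one non-zero common lower bound, so they have a meet.
\end{proof}

The next bound goes back to Klotz and Lucht~\cite{KL}; we give the short argument.

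\begin{lem}\label{lem:lower}
If $n$ is sufficiently large, then $\lambda(n)\geq 2^{n^{3/2}/64}$.
\end{lem}
\begin{proof}
Choose a prime $q$ with $\sqrt n/4\leq q\leq\sqrt n/2$. Let $Q$ consist of the $q^2$ non-vertical lines in $\mathbb F_q^2$. Let $P$ consist of the points of $\mathbb F_q^2$, together with $n-2-2q^2$ further points lying on no line. By Lemma~\ref{lem:incidence}, the subsets of the $q^3$ incidences give $2^{q^3}$ distinct lattices on a fixed set of size $n$.
\end{proof}

We quote two results. Part (1) of the first is due to Kleitman and Winston~\cite{KW82}, and both parts appear in Morris and Saxton~\cite[Theorems 1.1 and 1.3]{MS}.

\begin{theorem}\label{thm:graphs}
Consider the graphs on the vertex set $[N]$ that contain no $4$-cycle.
\begin{enumerate}
\item There are $2^{O(N^{3/2})}$ such graphs.
\item For every $\delta>0$ there is $\varepsilon>0$ such that, for all sufficiently large $N$, at most $2^{\delta N^{3/2}}$ of them have at most $\varepsilon N^{3/2}$ edges.
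\end{enumerate}
\end{theorem}

In the second, $H$ denotes Shannon entropy.

\begin{theorem}[Shearer's inequality~\cite{CGFS}]\label{thm:shearer}
Let $X$ be a finite tuple of finitely valued random variables, and let $X_1,\ldots,X_m$ be subtuples such that each coordinate of $X$ occurs in at least $d$ of them. Then $d\,H(X)\leq H(X_1)+\cdots+H(X_m)$.
\end{theorem}

The last lemma of this section passes from one step to many.

\begin{lem}\label{lem:steps}
Let $a(1),a(2),\ldots$ be a non-decreasing sequence of positive numbers such that $\log\big(a(n+1)/a(n)\big)=\Theta(\sqrt n)$. Then $\log\big(a(n)/a(n-t)\big)=\Theta(t\sqrt n)$ as $n\to\infty$, uniformly for $1\leq t<n$.
\end{lem}
\begin{proof}
The quantity in question is the sum of $\log\big(a(j+1)/a(j)\big)$ over $n-t\leq j<n$. Every term is non-negative and $O(\sqrt n)$, and at least $t/2$ of the terms have $j\geq n/2$.
\end{proof}

\part{Counting lattices}

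\section{Bases}
\label{sec:bases}

In this section we attach to each element of a lattice a set of lower covers called a basis. We show that bases are typically large, and deduce that lattices typically have many join-irreducibles.

\begin{dfn}[\textbf{Basis.}]
Let $x$ be an element of a lattice $L$, and put $x^\circ=\set{y\in L}{y<x}$. A subset $U$ of $x^\circ$ is \textit{$x$-closed} if it is a down-set of $L$, and $y\vee z\in U$ whenever $y,z\in U$ and $y\vee z<x$. For $A\subseteq x^\circ$, let $\langle A\rangle_x$ be the least $x$-closed set containing $A$. A \textit{basis} of $x$ is a subset $B$ of $\Cov(x)$ that is minimal, under inclusion, subject to $\langle B\rangle_x=x^\circ$.
\end{dfn}

Bases exist because $\langle\Cov(x)\rangle_x=x^\circ$. For every element $x$ of every lattice on $[n]$ we fix a basis $B(x)$. Minimality gives $b\notin\langle B(x)\setminus\{b\}\rangle_x$ for each $b\in B(x)$, and so
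\begin{equation}\label{eq:independent}
\langle A\rangle_x\cap B(x)=A\qquad\text{for all }A\subseteq B(x).
\end{equation}

\begin{lem}\label{lem:determine}
A lattice on $[n]$ is determined by the sets $B(x)$, for $x\in[n]$, together with any linear extension of its order.
\end{lem}
\begin{proof}
Let $P$ be the set of elements preceding $x$ in the linear extension, and suppose inductively that the order on $P$ is known. Let $U$ be the least down-set of $P$ that contains $B(x)$ and contains the least upper bound in $P$ of any two of its elements for which one exists. It suffices to show that $U=x^\circ$.

The set $P$ is a down-set of the lattice that contains $x^\circ$ but not $x$. Hence $y,z\in x^\circ$ have a least upper bound in $P$ if and only if $y\vee z<x$, and in that case it is $y\vee z$. It follows that $U\subseteq x^\circ$ and that $U$ is $x$-closed. Therefore $U=\langle B(x)\rangle_x=x^\circ$.
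\end{proof}

Given a lattice on $[n]$, form a graph on $[n]\times\{0,1\}$ by joining $(x,1)$ to $(b,0)$ whenever $b\in B(x)$. By Lemma~\ref{lem:covers} this graph has no $4$-cycle. So Lemma~\ref{lem:determine} and Theorem~\ref{thm:graphs}(1) recover the order of magnitude found in~\cite{KW80}:
\begin{equation}\label{eq:upper}
\log\lambda(n)=O(n^{3/2}).
\end{equation}

\begin{lem}\label{lem:irreducibles}
If $L$ is a lattice on $[n]$ and $J$ is its set of join-irreducibles, then
\[
\sum_{x\in L}|B(x)|\,(|B(x)|-1)\leq n|J|.
\]
\end{lem}
\begin{proof}
Suppose that $|B(x)|\geq2$ and $b\in B(x)$. The set $U=\langle B(x)\setminus\{b\}\rangle_x$ contains $0$ but not $b$. Choose $j=j(x,b)$ minimal subject to $j\leq b$ and $j\notin U$. If $j$ had two lower covers, then both would lie in $U$, and so would their join $j$. Thus $j\in J$.

If $b'\in B(x)\setminus\{b\}$, then $j\not\leq b'$, because $U$ is a down-set containing $b'$. As $b'$ is a lower cover of $x$, we have $j\vee b'=x$. Also $b$ is the only member of $B(x)$ above $j$. Hence the triple $(x,b,b')$ can be recovered from the pair $(j(x,b),b')\in J\times L$.
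\end{proof}

\begin{proposition}\label{prop:rich}
There is $\varepsilon_0>0$ such that, for all sufficiently large $n$, at least half of the lattices on $[n]$ have both of the following properties:
\begin{enumerate}
\item some element $x$ has $|B(x)|\geq\varepsilon_0\sqrt n$;
\item there are at least $\varepsilon_0^2n/2$ join-irreducibles.
\end{enumerate}
\end{proposition}
\begin{proof}
The graph associated with a lattice has $\sum_x|B(x)|$ edges. By Lemma~\ref{lem:determine} and Theorem~\ref{thm:graphs}(2), there is $\varepsilon_0>0$ such that at most $n!\,2^{n^{3/2}/128}$ lattices on $[n]$ have $\sum_x|B(x)|\leq\varepsilon_0n^{3/2}$. By Lemma~\ref{lem:lower}, this is less than $\lambda(n)/2$ for large $n$. In each of the other lattices the mean of $|B(x)|$ is at least $\varepsilon_0\sqrt n$, which gives (1). By convexity, the sum in Lemma~\ref{lem:irreducibles} is then at least $n\cdot\varepsilon_0\sqrt n\,(\varepsilon_0\sqrt n-1)\geq\varepsilon_0^2n^2/2$, which gives (2).
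\end{proof}

\section{Ratio of consecutive numbers of lattices}
\label{sec:ratio}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:ratio}
There are constants $c_1,C_1>0$ such that, for all sufficiently large $n$ and all $1\leq t<n$,
\[
2^{c_1t\sqrt n}\leq\frac{\lambda(n)}{\lambda(n-t)}\leq2^{C_1t\sqrt n}.
\]
\end{theorem}

For the lower bound we insert a new element directly beneath one with a large basis.

\begin{lem}\label{lem:insert}
Let $x$ be an element of a lattice $L$ and let $U$ be a non-empty $x$-closed set. Adjoin a new element $y$, with $u<y$ for $u\in U$ and $y<u$ for $u\geq x$. The resulting poset is a lattice.
\end{lem}
\begin{proof}
The poset has a greatest element, so it suffices to find meets. If $y$ is a common lower bound of $u,v\in L$, then $y<x\leq u\wedge v$. Hence the meets of $L$ remain meets. Now consider $y$ and $u\in L$. If $u\geq x$, their meet is $y$. Otherwise their common lower bounds form the set $\set{z\in U}{z\leq u}$, which contains $0$. The join of any two members of this set is at most $u\wedge x<x$, and so belongs to the set. The set therefore has a greatest element.
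\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
By Lemma~\ref{lem:steps} it suffices to treat $t=1$.

Let $L$ be a lattice on $[n]$ with an element $x$ as in Proposition~\ref{prop:rich}(1). Apply Lemma~\ref{lem:insert} with $y=n+1$ and $U=\langle A\rangle_x$, where $A$ is a non-empty subset of $B(x)$. By \eqref{eq:independent}, different sets $A$ give different lattices on $[n+1]$, and $L$ is recovered by deleting $n+1$. Hence
\[
\lambda(n+1)\geq\tfrac12\big(2^{\varepsilon_0\sqrt n}-1\big)\lambda(n).
\]

For the upper bound, let $X$ be a uniformly random lattice on $[n]$. We regard $X$ as a tuple with one coordinate for each unordered pair of elements, recording how they are related. Let $X_j$ be the partial order induced on $[n]\setminus\{j\}$. Each coordinate occurs in $n-2$ of the $X_j$, and by symmetry the $X_j$ all have the same entropy. Theorem~\ref{thm:shearer} gives $nH(X_n)\geq(n-2)H(X)$. So, by \eqref{eq:upper},
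\[
H(X\mid X_n)=H(X)-H(X_n)\leq\frac2n\log\lambda(n)=O(\sqrt n).
\]

Let $Z$ be the event that the element $n$ is join-irreducible in $X$, and let $\theta$ be its probability. By symmetry and Proposition~\ref{prop:rich}(2), $\theta\geq\varepsilon_0^2/4$. Given $Z$, the lattice $X$ is uniform on a set of size $\theta\lambda(n)$, and $X_n$ is a lattice on $[n-1]$. Further conditioning cannot increase entropy, so
\[
H(X\mid X_n)\geq H(X\mid X_n,\mathbf 1_Z)\geq\theta\big(\log(\theta\lambda(n))-\log\lambda(n-1)\big).
\]
The last two displays show that $\log\big(\lambda(n)/\lambda(n-1)\big)=O(\sqrt n)$.
\end{proof}

\section{Automorphisms}
\label{sec:rigid}

In this section we transfer Theorem~\ref{thm:ratio} to isomorphism classes. A structure is \textit{rigid} if the identity is its only automorphism.

\begin{theorem}\label{thm:rigid}
We have $n!\,\ell(n)=\big(1+2^{-\Omega(\sqrt n)}\big)\lambda(n)$. The proportion of lattices of order $n$ that are not rigid is at most $2^{-\Omega(\sqrt n)}$, whether they are counted on the set $[n]$ or up to isomorphism.
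\end{theorem}
\begin{proof}
Let $N$ be the number of pairs $(L,\phi)$ such that $L$ is a lattice on $[n]$ and $\phi$ is a non-trivial automorphism of $L$. By orbit counting,
\[
n!\,\ell(n)=\sum_L|\Aut(L)|=\lambda(n)+N.
\]
A non-rigid isomorphism class contributes $n!(1-1/|\Aut(L)|)\geq n!/2$ to $N$, and a non-rigid lattice on $[n]$ contributes at least $1$. So all the assertions follow once we show that $N\leq2^{-\Omega(\sqrt n)}\lambda(n)$.

Let $(L,\phi)$ be such a pair, and let $J$ and $M$ be the sets of join-irreducibles and meet-irreducibles of $L$. By duality, at the cost of a factor $2$, we may assume that $\phi$ moves at least as many elements of $J$ as of $M$. It moves some element of $J$, since every element is a join of join-irreducibles. Form a set $A$ by taking all but one element from each non-trivial orbit of $\phi$ on $J$, and put $t=|A|$. Then $1\leq t<n$, the automorphism $\phi$ moves at most $2t$ elements of $M$, and $K=L\setminus A$ is a lattice. We record $K$ and the following data:
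\begin{enumerate}
\item the set $A$;
\item for each $a\in A$, the greatest element $a'$ of $K$ below $a$;
\item for each $a\in A$, an element $a_0\in K$ and an exponent $h<n$ with $a=(a_0)\phi^h$;
\item the pairs $(m,(m)\phi)$ for those $m\in M$ that are moved by $\phi$;
\item the symmetric difference of $M$ and the set of meet-irreducibles of $K$.
\end{enumerate}
If $y\in K$ has no upper cover in $A$, then its upper covers in $K$ and in $L$ are the same. At most $t$ elements have an upper cover in $A$, because $A\subseteq J$. So the set in (5) has at most $2t$ elements. Altogether there are $n^{O(t)}$ possibilities for (1)--(5), and then at most $\lambda(n-t)$ possibilities for $K$.

We claim that these determine $(L,\phi)$. From $K$, (4) and (5) we know $M$ and the action of $\phi$ on $M$. For $x\in L$, put $M_x=\set{m\in M}{x\leq m}$. If $x\in K$, then $M_x$ is known, since for $m\in A$ we have $x\leq m$ if and only if $x\leq m'$. If $a\in A$, then $M_a=(M_{a_0})\phi^h$ is known from (3). Every $x$ is the meet of $M_x$. Hence $x\leq y$ if and only if $M_y\subseteq M_x$, and $(x)\phi$ is the unique element $y$ with $M_y=(M_x)\phi$. This proves the claim.

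By Theorem~\ref{thm:ratio},
\[
N\leq2\sum_{t=1}^{n-1}n^{O(t)}\lambda(n-t)\leq2\lambda(n)\sum_{t\geq1}\big(n^{O(1)}2^{-c_1\sqrt n}\big)^t\leq2^{-\Omega(\sqrt n)}\lambda(n).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:unlabelled}
We have $\ell(n+1)/\ell(n)=2^{\Theta(\sqrt n)}$. Moreover, there are constants $c_2,C_2>0$ such that, for all sufficiently large $n$ and all $1\leq t<n$,
\[
2^{c_2t\sqrt n}\leq\frac{\sigma(n)}{\sigma(n-t)}\leq2^{C_2t\sqrt n}.
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:rigid}, $\ell(n+1)/\ell(n)\sim\lambda(n+1)/((n+1)\lambda(n))$. Now apply Theorem~\ref{thm:ratio} and Lemma~\ref{lem:steps}.
\end{proof}

\part{Counting inverse semigroups}

\section{The number of non-idempotents}
\label{sec:main}

We can now turn to the main theorem of the paper.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all sufficiently large $n$ and all $1\leq k<n$,
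\[
2^{-Ck\sqrt n}\leq\frac{i(n,k)}{i(n)}\leq2^{-ck\sqrt n}.
\]
In particular, the proportion of inverse semigroups of order $n$ that are not semilattices is $2^{-\Theta(\sqrt n)}$, and $i(n)\sim\ell(n+1)$.
\end{theorem}

We first isolate the data that determine an inverse semigroup, and then count those data in two different ways.

\subsection{Groupoids and restrictions}

The \textit{groupoid} of an inverse semigroup $S$ is obtained by retaining only those products $st$ with $s^{-1}s=tt^{-1}$. Its identities are the idempotents, its connected components are the $\mathscr D$-classes, and its local groups are the maximal subgroups. For an identity $f$ of a groupoid we write
\[
R_f=\set{s}{ss^{-1}=f}\qquad\text{and}\qquad r(f)=|R_f|.
\]
In an inverse semigroup $R_f$ is the $\mathscr R$-class of $f$. If there are $k$ non-identities, then
\begin{equation}\label{eq:k}
\sum_f(r(f)-1)=k.
\end{equation}

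\begin{lem}\label{lem:groupoids}
Let $1\leq k<n$ and let $E$ be a set of size $n-k$. Up to isomorphisms fixing $E$ pointwise, there are at most $2^{O(k\log^2n)}$ groupoids of order $n$ whose set of identities is $E$.
\end{lem}
\begin{proof}
Such a groupoid is determined by the partition of $E$ into components and the isomorphism type of a local group in each component. At most $k$ identities have $r(f)\geq2$. There are $n^{O(k)}$ ways to list these, to partition them, and to choose the orders of their groups. The orders of the non-trivial groups, one for each component, sum to at most $2k$. A group of order $g$ is generated by at most $\log g$ permutations of a $g$-element set, so there are at most $(g!)^{\log g}\leq2^{g\log^2g}$ such groups.
\end{proof}

For each groupoid $\G$ we fix non-empty sets $\Gen(f)\subseteq R_f$ as follows. Choose one identity $e$ in each component. If the local group at $e$ is trivial, put $\Gen(e)=\{e\}$. If it has order $g\geq2$, let $\Gen(e)$ be a set of at most $\log g$ generators for it. For every other identity $f$ in the component, let $\Gen(f)$ consist of one element $t$ with $tt^{-1}=f$ and $t^{-1}t=e$. The union of these sets generates $\G$ under products and inverses, and
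\begin{equation}\label{eq:gen}
\Gen(f)=\{f\}\ \text{ if }r(f)=1,\qquad|\Gen(f)|\leq\log r(f)\ \text{ if }r(f)\geq2.
\end{equation}

From now on, lower covers of idempotents are taken in $E(S)$. Note that $pt\in R_p$ whenever $p$ is an idempotent with $p\leq tt^{-1}$. The next lemma is an economical form of the uniqueness part of the Ehresmann--Schein--Nambooripad theorem~\cite[Chapter~4]{Lawson}.

\begin{lem}\label{lem:esn}
An inverse semigroup $S$ is determined by its groupoid together with the sets
\[
\Cov(f)t=\set{pt}{p\in\Cov(f)}\qquad(f\in E(S),\ t\in\Gen(f)).
\]
\end{lem}
\begin{proof}
Since $\Cov(f)=\set{xx^{-1}}{x\in\Cov(f)t}$, we recover the semilattice $E(S)$. We also recover each $pt$, as the unique member of $\Cov(f)t$ in $R_p$.

Call $s\in S$ \textit{known} if $ps$ is determined for every $p\in\Cov(ss^{-1})$. The map
\[
p\mapsto p'=s^{-1}ps=(ps)^{-1}(ps)
\]
is a bijection from $\Cov(ss^{-1})$ to $\Cov(s^{-1}s)$, and $p's^{-1}=(ps)^{-1}$. If $s^{-1}s=tt^{-1}$, then $p(st)=(ps)(p't)$, and the product on the right is taken in the groupoid. So the known elements are closed under inverses and groupoid products. They include the generators, and hence every element is known.

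If $e\leq p\in\Cov(ss^{-1})$, then $es=e(ps)$ and $ps\in R_p$. By descending a maximal chain, we therefore determine $es$ for every idempotent $e\leq ss^{-1}$. Finally, for arbitrary $s,t\in S$ and $e=s^{-1}s\,tt^{-1}$, we have $st=(es^{-1})^{-1}(et)$, which is again a product in the groupoid.
\end{proof}

\subsection{Few non-idempotents}

Fix a semilattice $E$ of order $n-k$, and a groupoid $\G$ of order $n$ whose set of identities is $E$. Put $v(f)=\log r(f)$ and, for $F\subseteq E$, put
\[
W(F)=\sum_{f\in F}\ \sum_{p\in\Cov(f)}v(f)v(p).
\]
In Lemma~\ref{lem:esn} there are at most $r(p)$ choices for each product $pt$. If $r(f)=1$ there is no choice at all, since then $t=f$ and $pt=p$. By \eqref{eq:gen}, it follows that
\begin{equation}\label{eq:W}
\text{at most $2^{W(E)}$ inverse semigroups have semilattice $E$ and groupoid $\G$.}
\end{equation}

\begin{lem}\label{lem:weight}
If $F\subseteq E$ contains at most $b$ elements $f$ with $r(f)\geq2$, then $W(F)=O(b^{1/4}k^{5/4})$.
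\end{lem}
\begin{proof}
We may assume that $r(f)\geq2$ for all $f\in F$, so that $|F|\leq\min(b,k)$. For $j\in\{1,2,4\}$ the ratio $(\log r)^j/(r-1)$ is bounded over the integers $r\geq2$. So \eqref{eq:k} gives $\sum_{f\in E}v(f)^j=O(k)$. By the Cauchy--Schwarz inequality,
\[
\sum_{f\in F}v(f)^2\leq\Big(b\sum_{f\in E}v(f)^4\Big)^{1/2}=O\big((bk)^{1/2}\big).
\]
By Lemma~\ref{lem:covers}, two distinct elements lie together in at most one of the sets $\Cov(f)$. Hence
\[
\sum_{f\in F}\Big(\sum_{p\in\Cov(f)}v(p)\Big)^2\leq\Big(\sum_{p\in E}v(p)\Big)^2+|F|\sum_{p\in E}v(p)^2=O(k^2).
\]
By Cauchy--Schwarz again, $W(F)^2$ is at most the product of these two estimates.
\end{proof}

\begin{proposition}\label{prop:few}
There is a constant $C_3$ such that, for all $1\leq k<n$,
\[
i(n,k)\leq\sigma(n-k)\,2^{C_3(k^{3/2}+k\log^2n)}.
\]
\end{proposition}
\begin{proof}
Choose $E$ up to isomorphism, and then choose $\G$ using Lemma~\ref{lem:groupoids}. Apply \eqref{eq:W}, and Lemma~\ref{lem:weight} with $F=E$ and $b=k$.
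\end{proof}

\subsection{Many non-idempotents}

Proposition~\ref{prop:few} is too weak when $k$ is comparable with $n$. To do better we use the fact that, apart from a small number of covering pairs, a semilattice has only two levels.

\begin{dfn}[\textbf{Heavy and light.}]
Let $E$ be a semilattice of order at most $n$, and put $\Delta=4\lceil n^{1/3}\rceil$. An element of $E$ is \textit{heavy} if it has at least $\Delta$ lower covers, and \textit{light} otherwise. A pair $(p,f)$ with $p\in\Cov(f)$ is \textit{exceptional} if $f$ is light or $p$ is heavy.
\end{dfn}

\begin{lem}\label{lem:exceptional}
There are at most $3n\Delta$ exceptional pairs.
\end{lem}
\begin{proof}
At most $n\Delta$ of the pairs have $f$ light. Let $X$ be the set of elements having at least $\Delta$ heavy lower covers. At most $n|X|+n\Delta$ of the pairs have $p$ heavy, so it suffices to show that $|X|<\Delta/4$.

For $x\in X$, choose $\Delta$ heavy lower covers of $x$, and choose $\Delta$ lower covers of each of these. Let $D(x)$ be the set of elements chosen at the second stage. By Lemma~\ref{lem:covers},
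\[
|D(x)|\geq\Delta^2-\tbinom\Delta2\geq\Delta^2/2.
\]
Let $x,y\in X$ be distinct, and suppose without loss of generality that $x\not\leq y$. By Lemma~\ref{lem:covers}, at most one lower cover of $x$ lies below $y$. For every other lower cover $z$ of $x$, the same lemma shows that at most one lower cover of $z$ lies below $y$. All elements of $D(y)$ lie below $y$, and so $|D(x)\cap D(y)|\leq2\Delta$.

If $X$ contained $\Delta/4$ elements, then the union of their sets $D(x)$ would have size at least
\[
\frac\Delta4\cdot\frac{\Delta^2}2-\frac12\Big(\frac\Delta4\Big)^2\cdot2\Delta=\frac{\Delta^3}{16}\geq4n,
\]
which is impossible.
\end{proof}

\begin{proposition}\label{prop:many}
For every $\varepsilon>0$ there is $\gamma>0$ such that, for all sufficiently large $n$ and all $\varepsilon n\leq k<n$,
\[
i(n,k)\leq\sigma(n)\,2^{-\gamma n^{3/2}}.
\]
\end{proposition}
\begin{proof}
For an inverse semigroup $S$ of order $n$ with $k$ non-idempotents, let $b$ be the number of heavy idempotents $f$ with $r(f)\geq2$. This number depends only on the semilattice and the groupoid of $S$. We count separately according to the size of $b$, using a constant $\eta>0$ chosen in the first case.
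\medskip

\noindent\textbf{Case 1:} $b\leq\eta n$. Choose the semilattice $E$ and the groupoid $\G$ as in Proposition~\ref{prop:few}. The light idempotents contribute at most $n\Delta\log^2n$ to $W(E)$. By Lemma~\ref{lem:weight}, the heavy ones contribute $O(\eta^{1/4}n^{3/2})$. By \eqref{eq:W}, Lemma~\ref{lem:groupoids} and Corollary~\ref{cor:unlabelled}, the number of isomorphism classes in this case is at most
\[
\sigma(n-k)\,2^{O(\eta^{1/4}n^{3/2})+o(n^{3/2})}\leq\sigma(n)\,2^{(-c_2\varepsilon+O(\eta^{1/4})+o(1))n^{3/2}}.
\]
We fix $\eta$, in terms of $\varepsilon$, so that this is at most $\sigma(n)2^{-c_2\varepsilon n^{3/2}/2}$ for large $n$.
\medskip

\noindent\textbf{Case 2:} $b>\eta n$. This time we do not choose the semilattice in advance. Up to isomorphism, we may assume that the set of idempotents is $[n-k]$, and that the groupoid is one of $2^{O(n\log^2n)}$ representatives given by Lemma~\ref{lem:groupoids}. We record:
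\begin{enumerate}
\item the groupoid;
\item which idempotents are heavy;
\item the pairs $(t,pt)$ such that $(p,f)$ is exceptional and $t\in\Gen(f)$.
\end{enumerate}
By Lemma~\ref{lem:exceptional} and \eqref{eq:gen}, there are at most $3n\Delta\log n$ pairs in (3). So there are $2^{O(n^{4/3}\log^2n)}$ possibilities for these data. They determine $b$ and the two sets
\[
P=\bigcup_{p\text{ light}}R_p\qquad\text{and}\qquad Q=\set{(f,A)}{f\text{ is heavy and }\varnothing\neq A\subseteq\Gen(f)}.
\]
A heavy idempotent $f$ contributes $2^{|\Gen(f)|}-1$ members to $Q$. By \eqref{eq:gen}, this number equals $r(f)$ if $r(f)=1$, and is at most $r(f)-1$ otherwise. Since the sets $R_f$ partition $S$,
\begin{equation}\label{eq:saving}
|P|+|Q|\leq n-b.
\end{equation}

Declare $x\in P$ to be incident with $(f,A)\in Q$ when
\[
A=\set{t\in\Gen(f)}{x\in\Cov(f)t}.
\]
We check the hypothesis of Lemma~\ref{lem:incidence}. Suppose that $x$ is incident with two distinct members $(f,A)$ and $(f',A')$ of $Q$. Then $f\neq f'$, and $p=xx^{-1}$ lies in $\Cov(f)\cap\Cov(f')$. By Lemma~\ref{lem:covers} there is only one such $p$. For any fixed $t\in A$ we have $x=pt$, so there is only one such $x$. The incidence relation therefore defines a lattice on $P\cup Q\cup\{0,1\}$, from which it can be read off. By \eqref{eq:saving}, there are at most $\lambda(n-b+2)$ possibilities for it.

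The incidence relation determines $\Cov(f)t\cap P$ for every heavy $f$ and every $t\in\Gen(f)$. All other elements of the sets $\Cov(f)t$ come from exceptional pairs, and are listed in (3). By Lemma~\ref{lem:esn}, we have determined $S$.

Finally, Theorem~\ref{thm:ratio} gives
\[
\lambda(n-b+2)\leq\lambda(n+1)\,2^{-c_1(b-1)\sqrt n}\leq(n+1)!\,\sigma(n)\,2^{-c_1(\eta n-1)\sqrt n}.
\]
So this case contributes at most $\sigma(n)2^{-c_1\eta n^{3/2}/2}$ isomorphism classes for large $n$.
\medskip

Any positive $\gamma<\min(c_2\varepsilon,c_1\eta)/2$ now has the required property.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\varepsilon>0$ with $C_3\sqrt\varepsilon\leq c_2/4$, and let $n$ be large. If $1\leq k\leq\varepsilon n$, then Proposition~\ref{prop:few} and Corollary~\ref{cor:unlabelled} give
\[
i(n,k)\leq\sigma(n)\,2^{-k(c_2\sqrt n-C_3\sqrt k-C_3\log^2n)}\leq\sigma(n)\,2^{-c_2k\sqrt n/2}.
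\]
If $k>\varepsilon n$, then Proposition~\ref{prop:many} gives $i(n,k)\leq\sigma(n)2^{-\gamma k\sqrt n}$. So, with $c=\min(c_2/2,\gamma)$,
\begin{equation}\label{eq:final}
i(n,k)\leq\sigma(n)\,2^{-ck\sqrt n}\qquad(1\leq k<n).
\end{equation}
Summing over $k$ yields $\sigma(n)\leq i(n)\leq\big(1+O(2^{-c\sqrt n})\big)\sigma(n)$. This proves the upper bound.

For the lower bound, take any semilattice $E$ of order $n-k$. Form the semilattice of groups over $E$ that has a cyclic group of order $k+1$ at the least element and trivial groups elsewhere. This inverse semigroup has order $n$, and its semilattice of idempotents is $E$. Hence
\[
i(n,k)\geq\sigma(n-k)\geq\sigma(n)2^{-C_2k\sqrt n}\geq\tfrac12\,i(n)\,2^{-C_2k\sqrt n},
\]
and we may take $C=C_2+1$.
\end{proof}

\section{Some classes of inverse semigroups, and maximum $E$-disjunctive images}
\label{sec:consequences}

In this final section we look at the inverse semigroups that are not semilattices. The first observation is that, among those with at least $j$ non-idempotents, almost all have exactly $j$; recall from the last proof that $i(n,j)\geq\sigma(n-j)$.

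\begin{lem}\label{lem:tail}
For each fixed $j\geq0$ we have $\sum_{k>j}i(n,k)=o(\sigma(n-j))$.
\end{lem}
\begin{proof}
By \eqref{eq:final} and Corollary~\ref{cor:unlabelled}, $i(n,k)\leq\sigma(n-j)2^{(C_2j-ck)\sqrt n}$. This deals with the sum over $k>C_2j/c$. For each of the boundedly many remaining $k>j$, Proposition~\ref{prop:few} and Corollary~\ref{cor:unlabelled} give $i(n,k)\leq\sigma(n-j-1)2^{O(\log^2n)}=o(\sigma(n-j))$, where the implied constant depends on $j$.
\end{proof}

An inverse semigroup is \textit{$E$-unitary} if $s$ is idempotent whenever $e$ and $es$ are. Parts (3) and (4) of the next theorem give asymptotics for the inverse monoids counted in~\cite{Malandro}, and for the $E$-unitary inverse semigroups counted in~\cite[Table~1]{ELM}.

\begin{theorem}\label{thm:classes}
The following hold as $n\to\infty$, where counting is up to isomorphism unless stated otherwise.
\begin{enumerate}
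\item Almost all inverse semigroups of order $n$ are rigid semilattices. The same is true of the inverse semigroup operations on the set $[n]$.
\item $i(n)=\ell(n+1)+(1+o(1))\,n\,\ell(n)$.
\item The number of inverse monoids of order $n$ is $(1+o(1))\ell(n)$.
\item The number of $E$-unitary inverse semigroups of order $n$ that are not semilattices is $(1+o(1))\ell(n)$.
\item Almost all non-commutative inverse semigroups of order $n$ have exactly two non-idempotents.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion of (1) follows from Theorems~\ref{thm:main} and~\ref{thm:rigid}. The second follows because a rigid isomorphism class gives exactly $n!$ operations on $[n]$, and any other class gives fewer.

Suppose that $S$ has exactly one non-idempotent $s$. Then $s=s^{-1}$, and $s$ generates a group of order $2$ with identity $e=s^2$. By Lemma~\ref{lem:esn}, $S$ is determined by the pair $(E(S),e)$. Conversely, every pair $(E,e)$ arises, from the semilattice of groups over $E$ with a group of order $2$ at $e$ and trivial groups elsewhere. So $i(n,1)$ is the number of semilattices of order $n-1$ with a marked element. By Theorem~\ref{thm:rigid} this is $(1+o(1))(n-1)\ell(n)$. By Lemma~\ref{lem:tail}, there are $o(\ell(n))$ inverse semigroups of order $n$ with more than one non-idempotent. This proves (2).

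The semilattices that are monoids are the lattices. The semigroup given by $(E,e)$ is a monoid only if $E$ is a lattice, which leaves at most $(n-1)\ell(n-1)=o(\ell(n))$ possibilities. This proves (3). The same semigroup is $E$-unitary if and only if $e$ is the least element of $E$, which leaves exactly $\sigma(n-1)=\ell(n)$ possibilities. This proves (4).

For (5), we have just seen that an inverse semigroup with at most one non-idempotent is commutative. Let $E$ be a semilattice of order $n-2$ with distinct atoms $p$ and $q$. Represent each $e\in E$ by the identity map on $\set{x\in E}{0<x\leq e}$, and adjoin the partial bijections $\{(p,q)\}$ and $\{(q,p)\}$. The result is a non-commutative inverse semigroup of order $n$ with semilattice $E$. Only $\sigma(n-3)=o(\sigma(n-2))$ semilattices of order $n-2$ have a single atom. So there are at least $(1-o(1))\sigma(n-2)$ non-commutative examples with two non-idempotents, and Lemma~\ref{lem:tail} with $j=2$ completes the proof.
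\end{proof}

By Theorem~\ref{thm:main}, the maximum $E$-disjunctive image of almost every finite inverse semigroup is trivial. We end by estimating how often each of the other images occurs.

\begin{theorem}\label{thm:images}
There are constants $c',C'>0$ such that the following holds for all sufficiently large $n$. Let $T$ be an $E$-disjunctive inverse semigroup with $2\leq|T|\leq n$, and put $\kappa=|T\setminus E(T)|$. Then the proportion of inverse semigroups of order $n$ whose maximum $E$-disjunctive image is isomorphic to $T$ lies between $2^{-C'|T|\sqrt n}$ and $2^{-c'\kappa\sqrt n}$. In particular, for fixed non-trivial $T$ this proportion is $2^{-\Theta(\sqrt n)}$, with constants depending on $T$.
\end{theorem}
\begin{proof}
A non-trivial semilattice is not $E$-disjunctive, so $\kappa\geq1$. Any inverse semigroup mapping onto $T$ has at least $\kappa$ non-idempotents. The upper bound follows by summing Theorem~\ref{thm:main} over $k\geq\kappa$.

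For the lower bound, let $z$ be the least idempotent of $T$, and let $E$ be any semilattice of order $n-|T|+1$, with least element $0$. Then
\[
S=(T\times\{0\})\cup(\{z\}\times E)
\]
is an inverse subsemigroup of $T\times E$ of order $n$. The congruence $\pi$ induced by the projection of $S$ onto $T$ is idempotent-pure. Any larger idempotent-pure congruence would induce a non-trivial one on $T$. So $\pi$ is the largest idempotent-pure congruence on $S$, and $T$ is the maximum $E$-disjunctive image of $S$.

The $\pi$-class of the least idempotent of $S$ is $\{z\}\times E$, and hence $S$ determines $E$ up to isomorphism. We obtain at least $\sigma(n-|T|+1)$ isomorphism classes in this way. The lower bound now follows from Corollary~\ref{cor:unlabelled} and the fact that $i(n)\sim\sigma(n)$.
\end{proof}

\end{document}
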